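\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{cor1}{Corollary 1}
\newtheorem*{cor2}{Corollary 2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mF}{\mathcal{F}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\gd}{\mathrm{gd}}
\newcommand{\ucd}{\underline{\mathrm{cd}}}
\newcommand{\ugd}{\underline{\mathrm{gd}}}
\newcommand{\uucd}{\underline{\underline{\mathrm{cd}}}}
\newcommand{\uugd}{\underline{\underline{\mathrm{gd}}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}

\title{The virtually cyclic dimension of two-dimensional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

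\begin{document}

\begin{abstract}
We prove that every group of Bredon cohomological dimension two for proper actions has a three-dimensional classifying space for the family of virtually cyclic subgroups. For countable groups this was conjectured by Degrijse.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a discrete group and let $\mathcal{G}$ be a family of subgroups, closed under conjugation and under passing to subgroups. A model for $E_{\mathcal{G}}G$ is a $G$-CW-complex whose stabilizers lie in $\mathcal{G}$ and in which each member of $\mathcal{G}$ has a contractible fixed set. The least dimension of a model is written $\gd_{\mathcal{G}}(G)$. The Bredon cohomological dimension $\cd_{\mathcal{G}}(G)$ is the projective dimension of the constant functor $\underline{\Z}$ on the orbit category of $\mathcal{G}$. L\"uck and Meintrup \cite[Th.~0.1]{LM} proved that
\begin{equation}\label{eq:LM}
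\cd_{\mathcal{G}}(G)\leq \gd_{\mathcal{G}}(G)\leq \max\{3,\cd_{\mathcal{G}}(G)\}.
\end{equation}
We write $\underline{E}G$, $\ugd$, $\ucd$ for the family of finite subgroups, and $\underline{\underline{E}}G$, $\uugd$, $\uucd$ for the family of virtually cyclic subgroups. These are the families that occur in the Baum--Connes and Farrell--Jones conjectures, respectively.

Geometry often supplies a model for $\underline{E}G$ but rarely one for $\underline{\underline{E}}G$, so one would like to control the second space by the first. L\"uck and Weiermann \cite{LW} raised the question of which groups satisfy
\begin{equation}\label{eq:LW}
\uugd(G)\leq \ugd(G)+1 .
\end{equation}
The inequality holds for hyperbolic groups and for virtually poly-$\Z$ groups (\cite{JPL}, \cite{LW}). In high dimensions it can fail by an arbitrarily large amount, as Degrijse and Petrosyan showed in \cite[Example 6.5]{DP}.

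In low dimensions more can be expected. A group with $\ucd(G)\leq 1$ acts on a tree with finite stabilizers by Dunwoody's theorem \cite{Dunwoody}, and \eqref{eq:LW} follows easily. Degrijse \cite{Degrijse} proved that groups with $\uucd(G)\leq 1$ are locally virtually cyclic. His methods also gave $\uucd(G)\leq 3$ for countable groups with $\ucd(G)=2$ that are coherent, or torsion-free, or without non-abelian free subgroups \cite[Cor.~3]{Degrijse}. He conjectured that $\uugd(G)\leq 3$ for every countable group with $\ucd(G)=2$. We prove the following.

\begin{mainthm}
Let $G$ be a group in which the commensurator of every infinite cyclic subgroup has rational cohomological dimension at most two. Then
\[ \uugd(G)\leq \ucd(G)+1. \]
\end{mainthm}

The proof is completed in Section 5. Nothing is assumed about the cardinality of $G$ or the orders of its finite subgroups. Since $\cd_{\Q}(G)\leq \ucd(G)$, we obtain Degrijse's conjecture, also for uncountable groups.

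\begin{cor1}
Every group $G$ with $\ucd(G)=2$ satisfies $\uugd(G)\leq 3$. Inequality \eqref{eq:LW} holds for all groups with $\ucd(G)\leq 2$.
\end{cor1}

The bound is attained by $\Z^2$. The finitely generated case of our analysis of commensurators gives the following characterization.

\begin{cor2}
A finitely generated group $\Gamma$ is the fundamental group of a finite graph of groups with infinite virtually cyclic vertex and edge groups if and only if $\cd_{\Q}(\Gamma)\leq 2$ and $\Gamma$ commensurates an infinite cyclic subgroup.
\end{cor2}

Such a group is therefore finitely presented, and in particular of type $FP_2$ over $\Z$. This is the point that was left open in \cite[Remark 4.5]{Degrijse}.

For groups of integral cohomological dimension two, Corollary 2 is a theorem of Kropholler \cite{Kropholler}. Margolis \cite{Margolis} generalized that theorem to commensurated subgroups of cohomological codimension one in groups that are virtually of type $FP$. Under the rational hypothesis, Degrijse showed that $\Gamma$ is of type $FP_2$ over $\Q$ and that it splits unless it is virtually cyclic. What remains is to show that the process of splitting stops. Following the pattern of \cite{Dunwoody}, we deduce this from the finite generation of a cohomology module. The modules that we call smooth are the rational discrete modules of Castellano and Weigel \cite{CW}. To reach uncountable groups we use Kaplansky's decomposition theorem, an idea that goes back to Swan \cite{Swan}.

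Our results stop short of the general problem in this subject, which asks whether $\ugd(G)<\infty$ implies $\uugd(G)<\infty$. We have not been able to decide this, even when $\ugd(G)=3$.

\section{Preliminaries}

From now on $\mF$ is the family of finite subgroups. Two subgroups are commensurable if their intersection has finite index in both. For an infinite cyclic subgroup $H$ of $G$, the commensurator $\mathrm{N}_G[H]$ consists of the $g\in G$ for which $gHg^{-1}$ is commensurable with $H$. We say that $G$ \emph{commensurates} $H$ if $G=\mathrm{N}_G[H]$. In a group that commensurates $H$, we write $\mF[H]$ for the family of subgroups that are finite or commensurable with $H$.

\begin{proposition}[{L\"uck--Weiermann, \cite[Th.~2.3]{LW}}]\label{prop:LW}
Let $\mathcal{I}$ be a set of infinite cyclic subgroups of $G$ containing one representative of each conjugacy class of commensurability classes, and write $N_H=\mathrm{N}_G[H]$. The double mapping cylinder of the natural maps
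\[ \coprod_{H\in\mathcal{I}} G\times_{N_H}E_{\mF[H]}N_H \longleftarrow \coprod_{H\in\mathcal{I}} G\times_{N_H}\underline{E}N_H \longrightarrow \underline{E}G \]
is a model for $\underline{\underline{E}}G$.
\end{proposition}

The resulting Mayer--Vietoris sequence in Bredon cohomology (see \cite[Prop.~2.2]{Degrijse}), together with $\ucd(N_H)\leq\ucd(G)$, gives
\begin{equation}\label{eq:MV}
\uucd(G)\leq \max\Big\{\ucd(G)+1,\ \sup_{H\in\mathcal{I}}\cd_{\mF[H]}(N_H)\Big\}.
\end{equation}

For the rest of this section, $\Gamma$ is a group that commensurates an infinite cyclic subgroup $H=\langle z\rangle$. The \emph{modular homomorphism} $\chi:\Gamma\to\Q^{*}$ is given by $\chi(g)=b/a$ whenever $gz^ag^{-1}=z^b$ and $a\neq0$. A subset of $\Gamma$ is \emph{$H$-finite} if finitely many cosets $gH$ cover it. This notion does not change if $H$ is replaced by a commensurable subgroup. It is therefore preserved by right translations as well as by left translations.

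An \emph{$H$-tree} is a tree on which $\Gamma$ acts without inversions and with all edge stabilizers commensurable with $H$. A single vertex is allowed. Each member of $\mF[H]$ has a finite orbit in an $H$-tree, and so fixes a vertex.

\begin{lemma}\label{lem:cross}
Let $e$ be an edge and let $p,q$ be vertices of an $H$-tree. The set of $g\in\Gamma$ such that $e$ separates $gp$ from $gq$ is $H$-finite.
\end{lemma}

\begin{proof}
The condition says that $g^{-1}e$ is one of the finitely many edges between $p$ and $q$. So the set is a finite union of cosets $\Gamma_e g$.
\end{proof}

An \emph{$H$-graph} is a connected locally finite graph $X$ on which $\Gamma$ acts with finitely many orbits of vertices and with all vertex stabilizers commensurable with $H$. The edge stabilizers are then commensurable with $H$ too. If $\Gamma$ has a finite generating set $\Sigma$, an example is the \emph{coset graph}, with vertex set $\Gamma/H$ and edges $\{gH,gsH\}$ for $g\in\Gamma$ and $s\in\Sigma\setminus H$.

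A \emph{cut} of $X$ is a set of vertices joined to its complement by only finitely many edges. The number of these edges is its \emph{size}. We need the following consequence of the structure tree theorem of Dicks and Dunwoody.

\begin{proposition}\label{prop:DD}
Let $X$ be an $H$-graph and let $n\geq1$. There are an $H$-tree $T$ with finitely many orbits of edges and a $\Gamma$-map $\nu:VX\to VT$ such that each cut of size at most $n$ is a finite Boolean combination of preimages of half-trees under $\nu$.
\end{proposition}

\begin{proof}
By \cite[Th.~II.2.20]{DD}, the Boolean algebra generated by the cuts of size at most $n$ is generated by a nested $\Gamma$-invariant set $\mathcal{E}$ of non-empty proper cuts of size at most $n$, each of which is connected and has connected complement. An edge of $X$ leaves only finitely many such cuts \cite[Prop.~4.1]{TW}, so $\mathcal{E}$ has finitely many orbits. The structure tree of $\mathcal{E}$ has one edge for each partition $\{Y,VX\setminus Y\}$ with $Y\in\mathcal{E}$. It receives a $\Gamma$-map from $VX$ under which the two sides of this edge pull back to $Y$ and $VX\setminus Y$ (see \cite[Ch.~II]{DD} or \cite{TW}).

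The stabilizer of such a partition permutes a finite non-empty set of edges of $X$. Since $X$ is connected, it contains every element that fixes the endpoints of these edges. Hence it is commensurable with $H$. Subdividing the tree removes any inversions.
\end{proof}

An element of a $\Q[\Gamma]$-module is \emph{smooth} if it is fixed by $z^m$ for some $m\geq 1$. The smooth elements form a submodule, and a module is called smooth if all its elements are. We call a direct sum of modules of the form $\Q[\Gamma/\langle z^m\rangle]$ a \emph{standard} module. The smooth modules are exactly the quotients of standard modules.

\begin{lemma}\label{lem:pd}
Suppose that $\cd_{\Q}(\Gamma)\leq2$. Let $Z$ be a non-empty $\Gamma$-set whose stabilizers are commensurable with $H$, and let $B$ be the kernel of the augmentation $\Q[Z]\to\Q$. Then $\Q[Z]$ and $B$ are smooth, and both have projective dimension at most one over $\Q[\Gamma]$.
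\end{lemma}

\begin{proof}
Smoothness is clear. Virtually cyclic groups have rational cohomological dimension at most one, so $\Ext^2_\Gamma(\Q[Z],-)=0$ by Shapiro's lemma. As $\Ext^3_\Gamma(\Q,-)=0$, the long exact sequence gives $\Ext^2_\Gamma(B,-)=0$.
\end{proof}

Finally we record how models behave under ascending unions.

\begin{lemma}\label{lem:union}
Let $\Gamma$ be the union of a chain of subgroups $\Gamma_\alpha$ containing $H$, and let $E_\alpha$ be a model for $E_{\mF[H]}\Gamma_\alpha$. Suppose that the $\Gamma$-CW-complexes $\Gamma\times_{\Gamma_\alpha}E_\alpha$ form a chain of subcomplexes, with inclusions covering the projections $\Gamma/\Gamma_\alpha\to\Gamma/\Gamma_\beta$. Then their union is a model for $E_{\mF[H]}\Gamma$.
\end{lemma}

\begin{proof}
Let $K\in\mF[H]$. Since $K$ is finitely generated, it lies in $\Gamma_\beta$ for all large $\beta$. Any finite subcomplex of the union also lies, for all large $\beta$, in the copy of $E_\beta$ over the trivial coset. As $E_\beta^K$ is contractible, the $K$-fixed set of the union is contractible.
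\end{proof}

\section{Relative ends}

In this section $\Gamma$ is a finitely generated group that commensurates $H=\langle z\rangle$. We compute cohomology with free coefficients in terms of cuts. The relation between the two is at the heart of \cite{Kropholler} and \cite{Degrijse}. We need a version that keeps track of the action of $\Gamma$.

Let $W$ be a rational vector space. The functions $\Gamma\to W$ form a $\Q[\Gamma]$-module by the rule $(\gamma f)(g)=f(g\gamma)$, and the left translations of $\Gamma$ act by automorphisms of this module. Let $F_W$ be the submodule of finitely supported functions. It is free, and every free module has this form.

For a smooth module $M$, let $\Hom_c(M,W)$ be the space of linear maps $\phi:M\to W$ such that $g\mapsto\phi(gx)$ has $H$-finite support for every $x\in M$. It suffices to check this condition on a set of module generators.

\begin{lemma}\label{lem:ext}
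Suppose that $\chi$ takes only positive values. For every smooth module $M$ one has $\Hom_\Gamma(M,F_W)=0$ and
\[ \Ext^1_\Gamma(M,F_W)\cong\Hom_c(M,W). \]
The isomorphism is natural in $M$ and $W$. It carries the action by left translations to the action $(\gamma\phi)(x)=\phi(\gamma^{-1}x)$.
\end{lemma}

\begin{proof}
Call a set $\{gz^i\mid i\geq0\}$ a ray, and let $R$ be the space of functions $\Gamma\to W$ supported on finitely many rays. Because $\chi>0$, a right translate of a ray is covered by finitely many rays. So $R$ is a $\Q[\Gamma]$-module containing $F_W$.

For $m\geq1$ the operator $z^m-1$ is bijective on $R$, with inverse $\sum_{j\geq1}z^{-mj}$. This sum is finite at each point of $\Gamma$. It follows that $R$ has no non-zero smooth elements, and by Shapiro's lemma that $\Ext^1_\Gamma(C,R)=0$ for every standard module $C$. Writing $M$ as a quotient of a standard module, whose submodules are all smooth, we get
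\[ \Hom_\Gamma(M,R)=\Ext^1_\Gamma(M,R)=0. \]
Therefore $\Hom_\Gamma(M,F_W)=0$ and $\Ext^1_\Gamma(M,F_W)\cong\Hom_\Gamma(M,R/F_W)$.

Let $S$ be the module of smooth functions $\Gamma\to W$ with $H$-finite support. We claim that the smooth part of $R/F_W$ is isomorphic to $S$. Suppose that $f\in R$ and that $z^mf-f$ has finite support. For each $g$, the sequence $f(gz^{mi})$ is constant for large $i$. Hence
\[ \bar f(g)=\lim_{n\to\infty}f(gz^{n!}) \]
is defined, and $\bar f$ is an element of $S$ fixed by $z^m$. Given $\gamma\in\Gamma$, for large $n$ we have $z^{n!}\gamma=\gamma z^{n!/\chi(\gamma)}$. The exponent on the right tends to $+\infty$ and is eventually divisible by $m$. So $f\mapsto\bar f$ is $\Gamma$-equivariant. We have $\bar f=0$ exactly when $f$ has finite support. Finally, any element of $S$ is obtained as $\bar f$ by restricting it to one ray in each coset $gH$ that meets its support. This proves the claim.

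Thus $\Ext^1_\Gamma(M,F_W)\cong\Hom_\Gamma(M,S)$. Evaluation at $1\in\Gamma$ identifies the latter space with $\Hom_c(M,W)$. Each step is natural and commutes with left translations.
\end{proof}

\begin{proposition}\label{prop:ends}
Suppose that $\cd_{\Q}(\Gamma)\leq2$, and let $X$ be an $H$-graph.
\begin{itemize}
\item[(1)] There is an integer $n$ such that the characteristic function of every cut of $X$ is a rational linear combination of characteristic functions of cuts of size at most $n$.
\item[(2)] If $X$ is infinite, it has a cut that is infinite and has infinite complement.
\end{itemize}
\end{proposition}

\begin{proof}
Both statements concern only the graph $X$. After passing to a subgroup of index at most two, we may therefore assume that $\chi>0$.

Let $\mA_W$ be the space of functions $VX\to W$ that take different values at the two endpoints of only finitely many edges. Since $X$ is connected, such a function takes finitely many values, and its level sets are cuts. Let $B$ be the kernel of $\Q[VX]\to\Q$. It is generated by the differences of adjacent vertices, and hence is a finitely generated module. A linear map $B\to W$ is the same as a function on $VX$ modulo constants. So Lemma \ref{lem:ext} gives
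\begin{equation}\label{eq:cuts}
\Ext^1_\Gamma(B,F_W)\cong\mA_W/W .
\end{equation}
It also identifies $\Ext^1_\Gamma(\Q[VX],F_W)$ with the space of finitely supported functions $VX\to W$, and the restriction map between these two Ext groups with the obvious map.

(1) By Lemma \ref{lem:pd} there is an exact sequence $0\to P\to\Q[\Gamma]^d\to B\to0$ with $d$ finite and $P$ projective. Choose a split injection $\iota:P\to F_W$. By \eqref{eq:cuts}, the class of $\iota$ in $\Ext^1_\Gamma(B,F_W)$ comes from $F_{W_0}$ for some finite-dimensional subspace $W_0\subseteq W$. Thus $\iota$ is the sum of a map into $F_{W_0}$ and a map that extends to $\Q[\Gamma]^d$. Its image lies in a finitely generated submodule of $F_W$. As $\iota$ is split, $P$ is finitely generated.

It follows that $\Hom_\Gamma(P,F_{\Q})$ is finitely generated under left translations. So is its quotient $\mA_{\Q}/\Q$, and hence so is $\mA_{\Q}$. Take $n$ to bound the sizes of the level sets of the members of a finite generating set.

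(2) Suppose that $X$ is infinite and that every cut is finite or cofinite. Then each function in $\mA_W$ is uniquely the sum of a constant and a finitely supported function. So the map
\[ \Ext^1_\Gamma(\Q[VX],F_W)\to\Ext^1_\Gamma(B,F_W) \]
is bijective. In all other degrees both Ext groups vanish, by Lemmas \ref{lem:pd} and \ref{lem:ext}. The long exact sequence now shows that $\mathrm{H}^*(\Gamma,F)=0$ for every free $\Q[\Gamma]$-module $F$. This is impossible, since cohomology in degree $\cd_{\Q}(\Gamma)$ is a non-zero right exact functor.
\end{proof}

\section{Structure of commensurators}

We begin with finitely generated groups.

\begin{theorem}\label{th:fg}
Let $\Gamma$ be a finitely generated group with $\cd_{\Q}(\Gamma)\leq2$ that commensurates an infinite cyclic subgroup $H$. Then $\Gamma$ acts cocompactly on a tree with all vertex and edge stabilizers commensurable with $H$. This tree is a model for $E_{\mF[H]}\Gamma$.
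\end{theorem}

\begin{proof}
Let $X$ be a coset graph on $\Gamma/H$, with base vertex $x_0=H$. Take $n$ as in Proposition \ref{prop:ends}(1), and let $T$ and $\nu$ be given by Proposition \ref{prop:DD} for this $n$. Fix a vertex $v$ of $T$. The subgroup $H_0=H\cap\Gamma_v$ has finite index in $H$, and we must show that it has finite index in $\Gamma_v$. Assume instead that the orbit $O=\Gamma_vx_0\cong\Gamma_v/H_0$ is infinite.

Let $e$ be an edge of $T$. By Lemma \ref{lem:cross}, applied to the vertices $v$ and $\nu(x_0)$, the map $\nu$ sends all but finitely many points of $O$ to the side of $e$ that contains $v$. So the characteristic function of the preimage of any half-tree is constant on a cofinite subset of $O$. This property is preserved by Boolean combinations and by linear combinations. By the choice of $n$ and $T$, we conclude that
\begin{equation}\label{eq:star}
\text{every cut of $X$ meets $O$ in a finite or a cofinite subset of $O$.}
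\end{equation}

The group $\Gamma_v$ is finitely generated, because $\Gamma$ and the edge stabilizers of the cocompact tree $T$ are. It commensurates $H_0$, and $\cd_{\Q}(\Gamma_v)\leq2$. Give $O$ the structure of a coset graph for $\Gamma_v$. By Proposition \ref{prop:ends}(2), this graph has an infinite cut with infinite complement. Hence Proposition \ref{prop:DD} provides an $H_0$-tree $T'$ for $\Gamma_v$, a $\Gamma_v$-map $\nu':O\to VT'$, and an edge $e'$ of $T'$ both of whose sides have infinite preimage in $O$.

The stabilizer of any edge of $T$ at $v$ is commensurable with $H_0$, so it fixes a vertex of $T'$. We can therefore refine $T$ in the usual way: replace each vertex in the orbit of $v$ by a copy of $T'$, and attach the incident edges equivariantly at such fixed vertices. The result is an $H$-tree $\widehat T$ for $\Gamma$ that contains $T'$ as a $\Gamma_v$-invariant subtree.

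Choose a vertex $p$ of $\widehat T$ fixed by $H$, and let $Y$ be the set of vertices $gx_0$ of $X$ for which $gp$ lies on a chosen side of $e'$. Applying Lemma \ref{lem:cross} to the pairs $p,sp$, for the finitely many generators $s$ that define $X$, shows that $Y$ is a cut. Applying it to the pair $p,\nu'(x_0)$ shows that $Y\cap O$ differs by a finite set from the preimage under $\nu'$ of a side of $e'$. This contradicts \eqref{eq:star}.

So all stabilizers of $T$ are commensurable with $H$. Each member of $\mF[H]$ fixes a non-empty subtree of $T$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary 2]
One implication is Theorem \ref{th:fg}. Conversely, in a graph of infinite virtually cyclic groups each edge group has finite index in the adjacent vertex groups. So all stabilizers in the Bass--Serre tree are commensurable, and any infinite cyclic subgroup of one of them is commensurated. The Mayer--Vietoris sequence gives $\cd_{\Q}(\Gamma)\leq2$.
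\end{proof}

For the rest of this section, $N$ is a group of arbitrary cardinality with $\cd_{\Q}(N)\leq2$ that commensurates $H=\langle z\rangle$.

\begin{corollary}\label{cor:countable}
Every countable subgroup $A$ of $N$ containing $H$ satisfies $\gd_{\mF[H]}(A)\leq2$.
\end{corollary}

\begin{proof}
Write $A$ as the union of finitely generated subgroups $H\leq\Gamma_1\leq\Gamma_2\leq\cdots$, and let $T_i$ be the tree that Theorem \ref{th:fg} provides for $\Gamma_i$. Put $E_1=T_1$. Obtain $E_{i+1}$ from $\Gamma_{i+1}\times_{\Gamma_i}E_i$ by attaching the mapping cylinder of an equivariant cellular map $\Gamma_{i+1}\times_{\Gamma_i}T_i\to T_{i+1}$. Then $E_i$ has dimension at most two and deformation retracts equivariantly onto $T_i$. Now apply Lemma \ref{lem:union}.
\end{proof}

Repeating this construction for uncountable groups would add one dimension at each cardinal. We avoid this loss by showing that $N$ is assembled from countable groups by amalgamation. The first step is an affine action of $N$ on the rational line.

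\begin{lemma}\label{lem:cocycle}
There is a function $u:N\to\Q$ with $u(z)=1$ and $u(gh)=u(g)+\chi(g)u(h)$ for all $g,h\in N$.
\end{lemma}

\begin{proof}
These conditions form a system of linear equations over $\Q$ in the unknowns $u(g)$. Such a system is solvable if each finite subsystem is. We may therefore assume that $N$ is finitely generated, and let it act on a tree as in Theorem \ref{th:fg}.

Let $\Q_\chi$ denote $\Q$ with the action given by $\chi$. A subgroup $L$ commensurable with $H$ has a normal subgroup $\langle z^m\rangle$ of finite index, so
\[ \mathrm{H}^1(L,\Q_\chi)\cong\Hom(\langle z^m\rangle,\Q_\chi)^L . \]
The homomorphism $z^m\mapsto m$ is $L$-invariant by the definition of $\chi$. Hence there is a unique class $u_L\in \mathrm{H}^1(L,\Q_\chi)$ whose restriction to $L\cap H$ is $z^i\mapsto i$. By uniqueness and the definition of $\chi$, these classes are compatible with restriction and with conjugation by elements of $N$.

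Consider the exact sequence
\[ \mathrm{H}^1(N,\Q_\chi)\to\prod_v \mathrm{H}^1(N_v,\Q_\chi)\to\prod_e \mathrm{H}^1(N_e,\Q_\chi), \]
where the products run over orbit representatives of vertices and edges. The tuple $(u_{N_v})_v$ maps to zero, so it comes from a class on $N$. Any cocycle $u$ representing that class has $u(z)=1$.
\end{proof}

Let $B$ be the kernel of the augmentation $\Q[N/H]\to\Q$.

\begin{lemma}\label{lem:summand}
The module $B$ is a direct sum of countably generated $\Q[N]$-modules.
\end{lemma}

\begin{proof}
For a smooth module $V$, put $V_\chi=V\otimes\Q_\chi$. For each smooth module $M$, define
\[ \theta_M:\Hom_N(M,V)\to \mathrm{H}^1\big(N,\Hom_{\Q}(M,V_\chi)\big)=\Ext^1_N(M,V_\chi) \]
by sending $\phi$ to the class of the cocycle $g\mapsto u(g)\phi$, where $u$ is as in Lemma \ref{lem:cocycle}. This map is natural in $M$.

If $M=\Q[N/\langle z^m\rangle]$, then Shapiro's lemma identifies $\theta_M$ with $m$ times the natural map
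\[ V^{\langle z^m\rangle}\to V/(z^m-1)V . \]
This is bijective, because $V$ is a union of subspaces on which $z^m$ acts with finite order. So $\theta_M$ is bijective for every standard module $M$. Every smooth module is a quotient of a standard one, so by naturality $\theta_M$ is injective for every smooth $M$.

Now choose an exact sequence $0\to V\to C\to B\to0$ with $C$ standard. By Lemma \ref{lem:pd} we have $\Ext^2_N(B,V_\chi)=0$. Hence $\theta_V(\mathrm{id}_V)$ is the restriction of a class in $\Ext^1_N(C,V_\chi)$. That class equals $\theta_C(r)$ for some homomorphism $r:C\to V$. Then $\theta_V(r|_V)=\theta_V(\mathrm{id}_V)$, and so $r|_V=\mathrm{id}_V$. Thus $B$ is a direct summand of $C$, which is a direct sum of cyclic modules.

Kaplansky's theorem \cite[Th.~1]{Kaplansky} states that a direct summand of a direct sum of countably generated modules is again such a direct sum. This completes the proof.
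\end{proof}

\begin{proposition}\label{prop:chain}
There is a well-ordered chain of subgroups $(N_\alpha)_{\alpha\leq\lambda}$, continuous at limit ordinals, with $N_0=H$ and $N_\lambda=N$, such that
\[ N_{\alpha+1}=N_\alpha\ast_{D_\alpha}A_\alpha \]
for each $\alpha<\lambda$, where $A_\alpha$ is countable and $H\leq D_\alpha$.
\end{proposition}

\begin{proof}
For $H\leq L\leq N$, let $B[L]$ be the kernel of $\Q[N/H]\to\Q[N/L]$. As a $\Q[N]$-module it is generated by the elements $gH-H$, where $g$ runs through any generating set of $L$. We use three consequences of this.
\begin{itemize}
\item[-] If $L$ is generated by subgroups $L_j\geq H$, then $B[L]=\sum_j B[L_j]$.
\item[-] If $L$ is countable, then $B[L]$ is countably generated.
\item[-] Each countably generated submodule of $B[L]$ lies in $B[L']$ for some countable $L'$ with $H\leq L'\leq L$.
\end{itemize}

By Lemma \ref{lem:summand}, write $B=\bigoplus_{\alpha<\lambda}B_\alpha$ with each $B_\alpha$ countably generated. For $J\subseteq\lambda$ put $B_J=\bigoplus_{\alpha\in J}B_\alpha$. For each $\alpha$ there are a countable set $J(\alpha)\ni\alpha$ and a countable subgroup $L(\alpha)\geq H$ with $B_{J(\alpha)}=B[L(\alpha)]$. To see this, start with $J_0=\{\alpha\}$, choose increasing countable subgroups $L_k$ and increasing countable sets $J_k$ with
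\[ B_{J_k}\subseteq B[L_k]\subseteq B_{J_{k+1}}, \]
and take unions.

Let $N_\alpha$ be generated by $H$ and the groups $L(\beta)$ with $\beta<\alpha$, and put $I_\alpha=\bigcup_{\beta<\alpha}J(\beta)$. Then $B[N_\alpha]=B_{I_\alpha}$. In particular $B[N_\lambda]=B$, which means that $N_\lambda=N$.

Fix $\alpha<\lambda$ and put $J=J(\alpha)\setminus I_\alpha$, so that $B[N_{\alpha+1}]=B_J\oplus B[N_\alpha]$. Let $A$ be any countable subgroup with $L(\alpha)\leq A\leq N_{\alpha+1}$. Since $B_J\subseteq B[A]$, we have
\[ B[A]=B_J\oplus\big(B[A]\cap B[N_\alpha]\big). \]
Thus $B[A]\cap B[N_\alpha]$ is countably generated. By adjoining countably many elements of $N_\alpha$ to $A$, we obtain a countable group $A'\leq N_{\alpha+1}$ with
\[ B[A]\cap B[N_\alpha]\subseteq B[A'\cap N_\alpha]. \]
Start with $A=L(\alpha)$, repeat this step countably many times, and call the union $A_\alpha$. With $D_\alpha=A_\alpha\cap N_\alpha$, we obtain
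\begin{equation}\label{eq:meet}
B[A_\alpha]\cap B[N_\alpha]=B[D_\alpha].
\end{equation}

Consider the bipartite graph with vertex set $N/N_\alpha\sqcup N/A_\alpha$ and edge set $N/D_\alpha$. Its first rational homology is the kernel of
\[ \Q[N/D_\alpha]\to\Q[N/N_\alpha]\oplus\Q[N/A_\alpha], \]
which is $(B[N_\alpha]\cap B[A_\alpha])/B[D_\alpha]$. By \eqref{eq:meet}, the graph is a forest. The group $N_{\alpha+1}=\langle N_\alpha,A_\alpha\rangle$ acts on the component of the edge $D_\alpha$, with this edge as a fundamental domain. Hence $N_{\alpha+1}=N_\alpha\ast_{D_\alpha}A_\alpha$ by \cite[I.4.1, Th.~6]{Serre}.
\end{proof}

\begin{theorem}\label{th:comm}
If a group $N$ with $\cd_{\Q}(N)\leq2$ commensurates an infinite cyclic subgroup $H$, then $\gd_{\mF[H]}(N)\leq3$.
\end{theorem}

\begin{proof}
Take the chain of Proposition \ref{prop:chain}. By transfinite induction we construct models $E_\alpha$ for $E_{\mF[H]}N_\alpha$ of dimension at most three, such that $N_\beta\times_{N_\alpha}E_\alpha$ is a subcomplex of $E_\beta$ whenever $\alpha<\beta$. Let $E_0$ be a point. At a limit ordinal take the union, which is a model by Lemma \ref{lem:union}.

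Suppose that $E_\alpha$ has been constructed, and write $L=N_{\alpha+1}$, $A=A_\alpha$ and $D=D_\alpha$. By Corollary \ref{cor:countable}, there are models $E_A$ for $E_{\mF[H]}A$ and $E_D$ for $E_{\mF[H]}D$ of dimension at most two. Choose cellular $D$-maps from $E_D$ to $E_\alpha$ and to $E_A$, and let $E_{\alpha+1}$ be the double mapping cylinder of
\[ L\times_{N_\alpha}E_\alpha\longleftarrow L\times_DE_D\longrightarrow L\times_AE_A . \]
It has dimension at most three, and its stabilizers lie in $\mF[H]$.

This complex is a tree of spaces over the Bass--Serre tree of $L=N_\alpha\ast_DA$. Let $K\leq L$ belong to $\mF[H]$. A finite index subgroup of $K$ lies in $H\leq D$, so $K$ fixes a non-empty subtree. The set $E_{\alpha+1}^K$ is a tree of contractible spaces over this subtree, and is therefore contractible. So $E_{\alpha+1}$ is a model, and the induction is complete.
\end{proof}

\section{Proof of the Main Theorem}

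Let $G$ satisfy the hypothesis of the Main Theorem. We may assume that $n=\ucd(G)$ is finite.

Suppose first that $n\geq2$. By Theorem \ref{th:comm}, we have $\cd_{\mF[H]}(\mathrm{N}_G[H])\leq3$ for every infinite cyclic subgroup $H$. Inequality \eqref{eq:MV} then gives $\uucd(G)\leq n+1$. Since $n+1\geq3$, it follows from \eqref{eq:LM} that $\uugd(G)\leq n+1$.

Suppose next that $n=1$. By \cite{Dunwoody}, $G$ acts on a tree with finite stabilizers, and this tree is a model for $\underline{E}G$. An infinite cyclic subgroup $H$ translates along an axis, which depends only on the commensurability class of $H$. So $\mathrm{N}_G[H]$ acts on this line with finite stabilizers, and is virtually cyclic. In Proposition \ref{prop:LW} we may therefore take a line for each $\underline{E}N_H$ and a point for each $E_{\mF[H]}N_H$. This gives $\uugd(G)\leq2$.

If $n=0$, then $G$ is finite and $\uugd(G)=0$. This proves the Main Theorem.

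For Corollary 1, let $\ucd(G)\leq2$. Every subgroup of $G$ has rational cohomological dimension at most two, so the Main Theorem gives $\uugd(G)\leq\ucd(G)+1\leq\ugd(G)+1$. \qed

\end{document}
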